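\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\gl}{\mathsf{GL}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\ic}[2]{{#2}_{\uparrow{#1}}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}

\title{A Short Proof of Topological Completeness\\ for Transfinite Provability Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We give a short proof of Aguilera's theorem that each formula consistent with
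transfinite $\glp$ is satisfiable in a $\vec\vartheta$-polytopology over any
sufficiently tall scattered space. The proof uses no Kripke models and no
product or pullback of spaces, and it shows that every such polytopology will
do. It also shows that, for every ordinal $\Lambda$, countable or not,
$\glp_\Lambda$ is the logic of a single polytopological space.
\end{abstract}

\clearpage
\section{Introduction}

This article gives a simpler proof of the main theorem of Aguilera \cite{Agu}.
The theorem concerns Japaridze's provability logic $\glp$ with modalities
indexed by ordinals. This logic is not Kripke complete, and one interprets its
diamonds instead as the derived-set operators of an increasing sequence of
scattered topologies. Beklemishev and Gabelaia \cite{BG} proved completeness
for $\omega$ modalities, and Fern\'andez-Duque \cite{FD} for any countable
number. Aguilera allows arbitrary ordinals, finitely many at a time. Given a
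consistent formula with modalities $\vec\vartheta$ and a tall scattered space,
he satisfies the formula using rank-preserving extensions of the Icard
topologies that correspond to $\vec\vartheta$. The resulting structures are
called \emph{$\vec\vartheta$-polytopologies}.

His proof follows the plan of \cite{BG}. The formula is first satisfied in a
finite tree-like model of Beklemishev's logic $\mathsf J$ \cite{Bek}. An
ordinal space mapping onto this model is then assembled by means of a long
``product lemma,'' and maximal topologies are pulled back along the
projections at each step. We know of no other proof. Shamkanov \cite{Sha} has
an algebraic proof of topological completeness for $\glp_\omega$, but it builds
its own space rather than working over a given one. Beklemishev and Wang
\cite{BW} obtain explicit models of $\glp_\omega$ by restricting valuations to
periodic sets.

We fix the topologies first and construct only a valuation. The one tool needed
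is a ``splitting lemma'': the points of rank at most $\alpha$ can be divided
into finitely many open sets of prescribed heights, whose top levels accumulate
at all points of higher rank. This only has to be checked at rank $\alpha+1$,
where the extensions in question add no neighborhoods, so no topology ever has
to be transported from one space to another. A single induction then labels
points with maximal consistent sets. Beyond textbook facts about $\gl$ and its
semantics, we quote only three basic properties of the hyperexponentials and
hyperlogarithms of Fern\'andez-Duque and Joosten \cite{FJ}.

The conclusion is stronger than that of \cite{Agu}, since it holds for every
$\vec\vartheta$-polytopology over the given space. As a by-product,
$\glp_\Lambda$ is complete for a single space for every $\Lambda$
(Corollary~\ref{single}). For uncountable $\Lambda$ this is listed as open in
\cite{Agu} and \cite{BW}, and we have not found a solution in the literature.

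Several ingredients are borrowed. Lemma~\ref{maximal} is the maximality
argument of \cite{BG}, as adapted in \cite{Agu}. Lemma~\ref{witness} is the
usual step in the finite model property for $\gl$ and $\mathsf J$
\cite{Boo,Bek}, and the double induction in Lemma~\ref{label} has the shape of
those in \cite{BG,Agu}. The successor case of the splitting lemma is the
periodic arrangement of intervals familiar from the Abashidze--Blass theorem
\cite{Aba,Bla}. In the limit case, cycling through the exponents of
hyperlogarithms comes from \cite{AF,Agu}, and \cite{Agu} already uses the first
exponent at which they drop below a threshold, noting that it is not a limit.
Our contribution is to show that a partition into open sets suffices, and to
read that partition directly off this exponent.

\section{Preliminaries}

\subsection{The polymodal logic of provability}

Let $S$ be a set of ordinals. The logic $\glp_S$ has a modality $[\xi]$, with
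dual $\dia\xi$, for each $\xi\in S$. Its rules are modus ponens and
necessitation, and its axioms are the tautologies and, for $\xi<\zeta$ where
both occur,
\begin{enumerate}
\item[(i)] $[\xi](\varphi\to\psi)\to([\xi]\varphi\to[\xi]\psi)$,
\item[(ii)] $[\xi]([\xi]\varphi\to\varphi)\to[\xi]\varphi$,
\item[(iii)] $[\xi]\varphi\to[\zeta]\varphi$,
\item[(iv)] $\dia\xi\varphi\to[\zeta]\dia\xi\varphi$.
\end{enumerate}
Each modality obeys $\gl$, so $\dia\xi\dia\xi\varphi\to\dia\xi\varphi$ and
$\dia\xi\varphi\to\dia\xi(\varphi\land\neg\dia\xi\varphi)$ are theorems
\cite{Boo}.

We write $d_\tau A$, or $dA$, for the set of limit points of $A$ in the
topology $\tau$. A space is \emph{scattered} if every nonempty subspace has an
isolated point. A valuation on $(X,(\tau_\xi)_{\xi\in S})$ assigns subsets of
$X$ to formulas, respects the Boolean operations, and satisfies
$\val{\dia\xi\varphi}=d_{\tau_\xi}\val\varphi$. A formula is
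\emph{satisfiable} if some valuation makes it true at some point. We call the
structure a \emph{$\glp_S$-space} if the topologies are scattered and
increasing, and $d_{\tau_\xi}A\in\tau_\zeta$ for all $A\subseteq X$ and
$\xi<\zeta$. These three conditions give axioms (ii), (iii) and (iv),
respectively, so all theorems of $\glp_S$ are valid in such a space
\cite{BBI}.

\subsection{Arithmetic}

Let $\ell0=0$, $\ell(\alpha+\omega^\beta)=\beta$, and $e\xi=-1+\omega^\xi$.
The \emph{hyperlogarithms} $\ell^\delta$ and \emph{hyperexponentials}
$e^\delta$ are the transfinite iterates of $\ell$ and $e$ defined in
\cite{FJ}. We use only the following facts, which are collected in
\cite[Section 2]{AF}.
\begin{enumerate}
\item[(H1)] $e^0=\ell^0=\mathrm{id}$, $e^1=e$, $\ell^1=\ell$,
$e^{\alpha+\beta}=e^\alpha e^\beta$ and
$\ell^{\alpha+\beta}=\ell^\beta\ell^\alpha$. Each $e^\delta$ is normal, and
$e^\delta0=0$.
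\item[(H2)] $\ell^\delta e^\delta\beta=\beta$, and $\xi<e^\delta\beta$ implies
$\ell^\delta\xi<\beta$. In particular, $\ell^\delta\xi\le\xi$.
\item[(H3)] If $\lambda=\mu+\kappa$, where $\kappa$ is an infinite power of
$\omega$, then for each $\xi$ we have $\ell^\eta\xi=e^\kappa\ell^\lambda\xi$
for all sufficiently large $\eta<\lambda$.
\end{enumerate}
If $\delta,\beta>0$, then $e^\delta\beta=e(e^{-1+\delta}\beta)$ is an infinite
power of $\omega$, and so is closed under addition.

\begin{lemma}\label{interval}
Let $\delta>0$, let $\gamma$ be zero or a successor, and let
$\gamma\le\xi\le\gamma+e^\delta\beta$. Then $\ell^\delta\xi\le\beta$, with
equality if and only if $\xi=\gamma+e^\delta\beta$.
\end{lemma}

\begin{proof}
Write $\xi=\gamma+\nu$. Then $\ell\xi=\ell\nu$, both sides being $0$ if
$\nu=0$. Hence $\ell^\delta\xi=\ell^\delta\nu$, and (H2) applies.
\end{proof}

\subsection{Ranks and towers}

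Let $(X,\tau)$ be scattered, and let $d^\alpha X$ be its iterated derived sets.
The \emph{rank} $\rho_\tau(x)$ is the least $\alpha$ with
$x\notin d^{\alpha+1}X$, and the \emph{height} of $X$ is the least $\alpha$
with $d^\alpha X=\varnothing$. The ranks that occur are exactly the ordinals
below the height. For $r\colon X\to\Ord$, we abbreviate
$\{x\in X: r(x)\le\alpha\}$ to $\{r\le\alpha\}$, and similarly for other
conditions. Neighborhoods need not be open.

\begin{lemma}\label{criterion}
A function $r\colon X\to\Ord$ is the rank function of a scattered space $X$ if
and only if, for every $x$,
\begin{enumerate}
\item[\rm(R1)] $\{x\}\cup\{r<r(x)\}$ is a neighborhood of $x$, and
\item[\rm(R2)] every neighborhood of $x$ meets $\{r=\beta\}$ for each
$\beta<r(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The conditions give $d\{r\ge\alpha\}=\{r>\alpha\}$, so
$d^\alpha X=\{r\ge\alpha\}$ by induction. Conversely, let $r$ be the rank
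function. Then (R1) says that $x\notin d^{r(x)+1}X$. If an open set $U$ has no
point of rank $\beta$, then $U\cap d^\beta X$ has no isolated point and is
therefore empty. This gives (R2).
\end{proof}

In particular, the sets $\{\rho_\tau\le\beta\}$ are open. Let $\ic1\tau$ be the
topology generated by $\tau$ and the sets $\{\rho_\tau>\alpha\}$. In it, the
sets $\{\rho_\tau\le\beta\}$ and $\{\alpha<\rho_\tau\le\beta\}$ are clopen. The
\emph{generalized Icard topologies} \cite{AF} are given by $\ic0\tau=\tau$,
$\ic{(\eta+1)}\tau=\ic1{(\ic\eta\tau)}$, and
$\ic\lambda\tau=\bigvee_{\eta<\lambda}\ic\eta\tau$ at limits. Here $\bigvee$
denotes the topology generated by the union. Note that a neighborhood of $x$ in
the join of a chain of topologies is a neighborhood of $x$ in some member of
the chain.

\begin{defi}[\cite{BG,Agu}]
Let $\vartheta>0$. A \emph{$\vartheta$-extension} of a scattered topology
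$\sigma$ is a topology $\sigma'\supseteq\sigma$ that has the same rank function
$\rho$, and the same neighborhoods at each $x$ with $\ell^\vartheta\rho(x)=0$.
A topology is \emph{$\vartheta$-maximal} if it has no proper
$\vartheta$-extension. A \emph{$\vartheta$-maximal extension} is a
$\vartheta$-extension that is $\vartheta$-maximal.
\end{defi}

Thus a $1$-extension may add neighborhoods only at points of limit rank. Since
$\ell\xi=0$ implies $\ell^\vartheta\xi=0$, every $\vartheta$-extension is a
$1$-extension. The next definition records all that the completeness proof will
use about the topologies.

\begin{defi}
A \emph{tower} over a scattered space $(X,\tau)$ is a sequence
$(\sigma_\eta)_{\eta<\Gamma}$ of topologies such that $\sigma_0=\tau$ and, for
$\eta>0$, $\sigma_\eta$ is a $1$-extension of $\sigma_\eta^-$, where
\[
\sigma_{\mu+1}^-=\ic1{(\sigma_\mu)},\qquad
\sigma_\lambda^-=\bigvee_{\eta<\lambda}\sigma_\eta\quad\text{for limit }\lambda.
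\]
We write $r_\eta$ for the rank function of $\sigma_\eta$.
\end{defi}

The Icard topologies $\ic\eta\tau$ form a tower. The following computation is
known for them \cite{AF} and for the spaces of \cite{BG,FD}.

\begin{lemma}\label{ranks}
In any tower, $r_\lambda=\ell^\lambda r_0$. Hence
$r_{\eta+\delta}=\ell^\delta r_\eta$.
\end{lemma}

\begin{proof}
We use induction on $\lambda$. For $\lambda>0$, it suffices to check (R1) and
(R2) for $\ell^\lambda r_0$ and $\sigma_\lambda^-$ at each point $x$.

Let $\lambda=\mu+1$, so that $\ell^\lambda r_0=\ell r_\mu$. If $r_\mu(x)=0$,
then $x$ is isolated and there is nothing to check. Otherwise write
$r_\mu(x)=\gamma+\omega^\beta$. On the punctured neighborhood
$\{\gamma<r_\mu<r_\mu(x)\}$ we have $\ell r_\mu<\beta$, which gives (R1). Every
neighborhood of $x$ contains a set $U\cap\{r_\mu>\nu\}$, where
$x\in U\in\sigma_\mu$ and $\gamma\le\nu<r_\mu(x)$. If $\beta'<\beta$, then $U$
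has a point with $r_\mu=\nu+\omega^{\beta'}$, because this ordinal is below
$r_\mu(x)$. This gives (R2).

Let $\lambda=\mu+\kappa$ be as in (H3), and put $\beta=\ell^\lambda r_0(x)$.
For all large $\eta<\lambda$ we have $r_\eta(x)=e^\kappa\beta$ and
$\ell^\lambda r_0=\ell^\kappa r_\eta$, the latter because
$\eta+\kappa=\lambda$. By (H2), $\ell^\lambda r_0<\beta$ on the punctured
neighborhood $\{r_\eta<e^\kappa\beta\}$, which gives (R1). Every neighborhood
of $x$ is a $\sigma_\eta$-neighborhood for some such $\eta$. For each
$\beta'<\beta$, it therefore has a point with $r_\eta=e^\kappa\beta'$. This
gives (R2).
\end{proof}

\section{$\vec\vartheta$-polytopologies}

Here we state the theorem and deduce it from the splitting lemma, whose proof
occupies Section~\ref{secsplit}. Let
$\vec\vartheta=(\vartheta_1,\dots,\vartheta_n)$ be an increasing sequence of
nonzero ordinals. Put $\vartheta_0=0$ and
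$\partial\vartheta_{i+1}=-\vartheta_i+\vartheta_{i+1}$.

\begin{defi}[\cite{Agu}]
A structure $(X,\tau_0,\dots,\tau_n)$ is a
\emph{$\vec\vartheta$-polytopology} over a scattered space $(X,\sigma)$ if
\begin{enumerate}
\item $\tau_0$ is a $\partial\vartheta_1$-maximal extension of $\sigma$;
\item $\tau_i$ is a $\partial\vartheta_{i+1}$-maximal extension of
$\ic{\partial\vartheta_i}{(\tau_{i-1})}$, for $0<i<n$;
\item $\tau_n=\ic{\partial\vartheta_n}{(\tau_{n-1})}$.
\end{enumerate}
The modality $[\vartheta_i]$ is interpreted by $\tau_i$.
\end{defi}

\begin{theorem}\label{main}
Let $S$ be $\{\vartheta_1,\dots,\vartheta_n\}$ or
$\{\vartheta_0,\dots,\vartheta_n\}$.
\begin{enumerate}
\item (Soundness) The theorems of $\glp_S$ are valid in every
$\vec\vartheta$-polytopology.
\item (Completeness) Let $(X,\tau)$ be scattered, of height at least
$e^{1+\vartheta_n}\omega$. Then $\vec\vartheta$-polytopologies over
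$(X,\ic1\tau)$ exist, and each of them satisfies, under a suitable valuation,
any given formula consistent with $\glp_S$.
\end{enumerate}
\end{theorem}

\begin{remark}
Aguilera's conclusion is that the formula is satisfiable in some
$\vec\vartheta$-polytopology over some open subspace. His general hypothesis,
height at least $e^{1+\Lambda}\omega$ with $\Lambda\ge\vartheta_n$, implies
ours. So does his hypothesis of height at least $e^\Lambda1$, for limit
$\Lambda>\vartheta_n$. Indeed, by (H1),
\begin{equation}\label{bound}
e^{1+\xi}\omega=e^{1+\xi+1}1\le e^{1+\Lambda}1\qquad\text{whenever }\xi<\Lambda.
\end{equation}
The arXiv version of \cite{Agu} also allows $\Lambda=\vartheta_n$ in the limit
form, but that endpoint must be excluded. If the height is at most
$e^{1+\vartheta_n}k$ with $k<\omega$, then all $\tau_n$-ranks are below $k$ by
Lemma~\ref{ranks} and (H2). The consistent formula $\dia{\vartheta_n}^k\top$
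then fails everywhere. The case $k=1$ rules out the endpoint, and the general
case shows that the bound in Theorem~\ref{main} is optimal.
\end{remark}

We first deal with existence and soundness. This is the only place where
maximality plays a role.

\begin{lemma}\label{maximal}
Let $\sigma$ be a scattered topology on $X$ and let $\vartheta>0$.
\begin{enumerate}
\item $\sigma$ has a $\vartheta$-maximal extension.
\item If $\sigma$ is $\vartheta$-maximal, then
$d_\sigma A\in\ic\vartheta\sigma$ for every $A\subseteq X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Being a $\vartheta$-extension is transitive. By Lemma~\ref{criterion}, the
join of a nonempty chain of $\vartheta$-extensions is a $\vartheta$-extension.
Apply Zorn's lemma.

(2) Write $\rho=\rho_\sigma$ and $d=d_\sigma$. Suppose that $x\in dA$ is not in
the $\ic\vartheta\sigma$-interior of $dA$. Then $x$ is not isolated in
$\ic\vartheta\sigma$, so $\ell^\vartheta\rho(x)>0$ by Lemma~\ref{ranks}. Let
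$V$ be the $\sigma$-interior of $X\setminus A$.

Let $x\in U\in\sigma$ and $\beta<\rho(x)$. The $\ic\vartheta\sigma$-open set
$U\cap\{\rho>\beta\}$ contains $x$, so it contains some $y\notin dA$. Choose
$U'\in\sigma$ with $y\in U'\subseteq U$ and $U'\cap A\subseteq\{y\}$. Then
$U'\cap\{\rho\le\beta\}$ is open, misses $A$, and has a point of rank $\beta$.
Hence $U\cap V$ has a point of rank $\beta$.

Adding $V\cup\{x\}$ to $\sigma$ changes the neighborhoods of no point other
than $x$, and we have just shown that it preserves (R2) at $x$. The result is
therefore a $\vartheta$-extension, so $V\cup\{x\}\in\sigma$. This contradicts
$x\in dA$.
\end{proof}

Completeness rests on the following lemma.

\begin{lemma}[Splitting Lemma]\label{split}
Let $(\sigma_\eta)_{\eta<\Gamma}$ be a tower and let $0<\lambda<\Gamma$. Let
$\beta_0,\dots,\beta_{m-1}$ be ordinals with maximum $\alpha$, where $m\ge1$.
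Then $\{r_\lambda\le\alpha\}$ is the disjoint union of $\sigma_\lambda$-open
sets $O_0,\dots,O_{m-1}$ such that, for each $i$,
\[
O_i\subseteq\{r_\lambda\le\beta_i\}\qquad\text{and}\qquad
\{r_\lambda>\alpha\}\subseteq
d_{\sigma_\lambda}\big(O_i\cap\{r_\lambda=\beta_i\}\big).
\]
\end{lemma}

From it we obtain completeness for any finitely many levels of a tower.

\begin{prop}\label{towercomp}
Let $(\sigma_\eta)_{\eta<\Gamma}$ be a tower over $(X,\tau)$ and let
$0<\lambda_0<\dots<\lambda_N<\Gamma$. If the height of $(X,\tau)$ is at least
$e^{\lambda_N}\omega$, then every formula $\varphi$ consistent with
$\glp_{\{0,\dots,N\}}$ is satisfiable in
$(X,\sigma_{\lambda_0},\dots,\sigma_{\lambda_N})$.
\end{prop}

Fix these data. Write $\rho_k=r_{\lambda_k}$ and
$d_k=d_{\sigma_{\lambda_k}}$, call the members of $\sigma_{\lambda_k}$
\emph{$k$-open}, and put $\Omega_k=e^{-\lambda_k+\lambda_N}\omega$. Each
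$\Omega_k$ is an infinite power of $\omega$. We may assume that $\varphi$ is
built from variables using $\bot$, $\neg$, $\land$ and diamonds. Let $\Sigma$
be the finite set of its subformulas, and let $W$ be the set of maximal
$\glp_{\{0,\dots,N\}}$-consistent sets. For $w\in W$, put
\[
D_k(w)=\{\psi\in\Sigma:\dia k\psi\in w\}.
\]
Axiom (iii) gives $D_{k+1}(w)\subseteq D_k(w)$.

\begin{lemma}\label{witness}
If $\chi\in D_k(w)$, then there is $v\in W$ such that
\[
\chi\in v\cap\Sigma\subseteq D_k(w),\qquad D_k(v)\subsetneq D_k(w),\qquad
D_i(v)=D_i(w)\ \text{ for }i<k.
\]
\end{lemma}

\begin{proof}
Since $\dia k(\chi\land\neg\dia k\chi)\in w$, the set
$\{\chi,\neg\dia k\chi\}\cup\{\psi:[k]\psi\in w\}$ extends to some $v\in W$.
For every formula $\psi\in v$ we have $\dia k\psi\in w$, so
$v\cap\Sigma\subseteq D_k(w)$. If $i\le k$ and $\dia i\psi\in v$, then $w$
contains $\dia k\dia i\psi$, hence $\dia i\dia i\psi$, hence $\dia i\psi$. Thus
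$D_i(v)\subseteq D_i(w)$. For $i=k$ the inclusion is strict, as
$\chi\notin D_k(v)$. For $i<k$ the reverse inclusion follows from axiom (iv).
\end{proof}

For a partial function $f$ from $X$ to $W$, let
$\val\psi_f=\{x\in\dom f:\psi\in f(x)\}$.

\begin{lemma}[Labeling Lemma]\label{label}
For all $k\le N$ and $w\in W$, there are $\theta<\Omega_k$ and
$f\colon\{\rho_k\le\theta\}\to W$ such that, for every $x\in\dom f$:
\begin{enumerate}
\item[\rm(a)] $f(x)=w$ if $\rho_k(x)=\theta$, and
$f(x)\cap\Sigma\subseteq D_k(w)$ if $\rho_k(x)<\theta$;
\item[\rm(b)] $D_i(f(x))=D_i(w)$ for $i<k$;
\item[\rm(c)] $\psi\in D_j(f(x))$ if and only if $x\in d_j\val\psi_f$, for
$\psi\in\Sigma$ and $k\le j\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use downward induction on $k$ and, for fixed $k$, induction on $|D_k(w)|$.
The domain of $f$ will have a lower part, which supplies the witnesses for
$\dia k$, and an upper part, which handles the higher modalities.

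\paragraph{The lower part.} For each $\chi\in D_k(w)$, take $v_\chi$ from
Lemma~\ref{witness}, and let $\theta_\chi,f_\chi$ be given by the induction
hypothesis for $(k,v_\chi)$. Let $\gamma<\Omega_k$ be the least ordinal above
all the $\theta_\chi$. It is zero if $D_k(w)$ is empty, and a successor
otherwise. The Splitting Lemma, which is not needed if $\gamma=0$, divides
$\{\rho_k<\gamma\}$ into disjoint $k$-open sets $O_\chi\subseteq\dom f_\chi$
with
\begin{equation}\label{accumulate}
\{\rho_k\ge\gamma\}\subseteq d_k\big(O_\chi\cap\{\rho_k=\theta_\chi\}\big).
\end{equation}
Put $f=f_\chi$ on $O_\chi$. For $x\in O_\chi$, the set $f(x)\cap\Sigma$ is
contained in $v_\chi\cap\Sigma$ or in $D_k(v_\chi)$, and hence in $D_k(w)$.
This is (a), since we shall have $\theta\ge\gamma$. Clause (b) follows from (b)
for $f_\chi$ and the choice of $v_\chi$. Clause (c) at $x$ depends only on the
restriction of $f$ to a $j$-neighborhood of $x$. As $O_\chi$ is $j$-open for
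all $j\ge k$, it is inherited from $f_\chi$.

\paragraph{The upper part.} We now choose $\theta$ and define $f$ on
$E=\{\gamma\le\rho_k\le\theta\}$. If $k=N$, let $\theta=\gamma$ and let $f$ be
constantly $w$ on $E$. If $k<N$, let $\theta',g$ be given by the induction
hypothesis for $(k+1,w)$, and put
\[
\delta=-\lambda_k+\lambda_{k+1},\qquad\theta=\gamma+e^\delta\theta'.
\]
Then $\theta<\Omega_k$, because
$e^\delta\theta'<e^\delta\Omega_{k+1}=\Omega_k$. We have
$\rho_{k+1}=\ell^\delta\rho_k$. By Lemma~\ref{interval}, it follows that
$\rho_{k+1}\le\theta'$ on $E$, with equality exactly where $\rho_k=\theta$. So
we may put $f=g$ on $E$, and (a) follows from (a) for $g$ and
$D_{k+1}(w)\subseteq D_k(w)$. Since $\gamma$ is not a limit, $E$ is open in
$\ic1{(\sigma_{\lambda_k})}$ and hence $(k+1)$-open. Thus (c) for $j>k$ is
inherited from $g$.

In both cases, $D_i(f(x))=D_i(w)$ for all $x\in E$ and all $i\le k$. This gives
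(b). It also reduces the remaining instance of (c), where $x\in E$ and $j=k$,
to
\[
\psi\in D_k(w)\quad\text{if and only if}\quad x\in d_k\val\psi_f.
\]
If $\psi\in D_k(w)$, then $f$ takes the value $v_\psi\ni\psi$ on
$O_\psi\cap\{\rho_k=\theta_\psi\}$, so $x\in d_k\val\psi_f$ by
\eqref{accumulate}. If $\psi\notin D_k(w)$, then by (a) the set $\val\psi_f$
misses $\{\rho_k<\rho_k(x)\}$, which is a punctured $k$-neighborhood of $x$ by
(R1).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{towercomp}]
Choose $w\in W$ containing $\varphi$, and apply Lemma~\ref{label} with $k=0$.
Give each variable $p$ the value $\val p_f$. The set $\dom f$ is $j$-open for
all $j$, so (c) and induction on $\psi\in\Sigma$ give
$\val\psi\cap\dom f=\val\psi_f$. Since
$e^{\lambda_0}\theta<e^{\lambda_0}\Omega_0=e^{\lambda_N}\omega$, some point $x$
has $\rho_\tau(x)=e^{\lambda_0}\theta$. Then $\rho_0(x)=\theta$, so $f(x)=w$
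and $\varphi$ is true at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{maximal}, $\vec\vartheta$-polytopologies exist over every
scattered space, and they are $\glp_S$-spaces. This gives soundness. Now let
$(X,\tau_0,\dots,\tau_n)$ be any $\vec\vartheta$-polytopology over
$(X,\ic1\tau)$. Fill its gaps with Icard topologies:
\[
\sigma_0=\tau,\qquad
\sigma_{1+\vartheta_i+\eta}=\ic\eta{(\tau_i)}\quad
(i<n,\ \eta<\partial\vartheta_{i+1}),\qquad
\sigma_{1+\vartheta_n}=\tau_n.
\]
Then $\sigma_1^-=\ic1\tau$ and
$\sigma^-_{1+\vartheta_{i+1}}=\ic{\partial\vartheta_{i+1}}{(\tau_i)}$, while
$\sigma_\eta=\sigma_\eta^-$ at all other nonzero indices. As
$\vartheta$-extensions are $1$-extensions, this is a tower. Apply
Proposition~\ref{towercomp} to the indices $1+\xi$ with $\xi\in S$, renaming
the modalities in increasing order.
\end{proof}

The same two results apply to the spaces of \cite{BG,FD}, whatever their
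length.

\begin{cor}\label{single}
Let $\Lambda>0$, and let $(X,\tau)$ be scattered, of height at least
$e^{1+\Lambda}1$. There are towers $(\sigma_\eta)_{\eta<1+\Lambda}$ over
$(X,\tau)$ in which $\sigma_\eta$ is $1$-maximal for all $\eta>0$. For any such
tower, $\glp_\Lambda$ is sound and complete with respect to
$(X,(\sigma_{1+\xi})_{\xi<\Lambda})$.
\end{cor}

\begin{proof}
By Lemma~\ref{maximal}, such towers exist and yield $\glp_\Lambda$-spaces. A
consistent formula is consistent with $\glp_S$, for a finite nonempty
$S\subseteq\Lambda$ containing its modalities. By \eqref{bound},
Proposition~\ref{towercomp} applies to the indices $1+\xi$ with $\xi\in S$.
\end{proof}

This proof uses only consistency with $\glp_S$. It therefore also recovers the
fact \cite{BFJ} that $\glp_\Lambda$ is conservative over $\glp_S$. Thus one may
equally read $\glp_S$ in Theorem~\ref{main} as the set of theorems of $\glp$
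whose modalities lie in $S$.

\section{Proof of the Splitting Lemma}\label{secsplit}

We are given a tower, an index $\lambda>0$, and ordinals
$\beta_0,\dots,\beta_{m-1}$. After renumbering, their maximum is
$\alpha=\beta_0$. Write $\lambda=\mu+\kappa$, with $\kappa$ a power of
$\omega$. The sequence $(\sigma_{\mu+\eta})_{\eta\le\kappa}$ is a tower over
$(X,\sigma_\mu)$, so we may assume that $\lambda$ is itself a power of
$\omega$.

For an ordinal $\iota=\omega\nu+p$ with $p<\omega$, let $\bar\iota$ be the
residue of $p$ modulo $m$. Each residue occurs cofinally below every limit
ordinal.

\subsection{The partition}

We shall define a set $P$, \emph{cells} $P_\iota$, and \emph{blocks}
$C_\iota\subseteq P_\iota$, all $\sigma_\lambda$-clopen, such that:
\begin{enumerate}
\item[(P1)] $\{r_\lambda\le\alpha\}$ is the disjoint union of $P$ and the
cells;
\item[(P2)] $r_\lambda\le\beta_{\bar\iota}$ on $C_\iota$;
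\item[(P3)] if $r_\lambda(x)=\alpha+1$ and $i<m$, then every
$\sigma_\lambda^-$-neighborhood of $x$ meets $C_\iota\cap\{r_\lambda=\beta_i\}$
for some $\iota$ with $\bar\iota=i$.
\end{enumerate}
This suffices. Put
\[
O_i=\bigcup_{\bar\iota=i}C_\iota\quad(0<i<m),\qquad
O_0=P\cup\bigcup_{\bar\iota=0}P_\iota\cup
\bigcup_{\bar\iota\ne0}(P_\iota\setminus C_\iota).
\]
These are disjoint open sets with union $\{r_\lambda\le\alpha\}$, and
$r_\lambda\le\beta_i$ on $O_i$. Suppose that $r_\lambda(z)>\alpha$ and
$z\in U\in\sigma_\lambda$. By (R2), $U$ contains a point $x$, possibly $z$
itself, with $r_\lambda(x)=\alpha+1$. This rank is a successor and
$\sigma_\lambda$ is a $1$-extension of $\sigma_\lambda^-$, so $U$ is a
$\sigma_\lambda^-$-neighborhood of $x$. By (P3), $U$ meets
$O_i\cap\{r_\lambda=\beta_i\}$, a set that does not contain $z$.

\subsection{The cells}

\paragraph{Case I:} $\lambda=1$. Let $P=\{r_0=0\}$ and, for every ordinal
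$\iota$, let
\[
P_\iota=\{\omega^\alpha\iota<r_0\le\omega^\alpha(\iota+1)\},\qquad
C_\iota=\{\omega^\alpha\iota<r_0\le
\omega^\alpha\iota+\omega^{\beta_{\bar\iota}}\}.
\]
These sets are clopen in $\ic1{(\sigma_0)}$. The values of $r_0$ that $P$ and
the cells omit are the ordinals $\omega^\alpha\zeta$ with $\zeta$ a limit. They
are exactly the ordinals $\xi$ with $\ell\xi>\alpha$. Since $r_1=\ell r_0$,
this gives (P1), and (P2) is immediate.

For (P3), write $r_0(x)=\omega^\alpha\zeta$ with $\zeta$ a limit. Consider a
basic neighborhood $U\cap\{r_0>\nu\}$, where $x\in U\in\sigma_0$ and
$\nu<r_0(x)$. Choose $\iota<\zeta$ with $\bar\iota=i$ and
$\omega^\alpha\iota\ge\nu$. By (R2), $U$ contains a point $y$ with
$r_0(y)=\omega^\alpha\iota+\omega^{\beta_i}$. This point lies in the given
neighborhood and in $C_\iota$, and $r_1(y)=\beta_i$.

\paragraph{Case II:} $\lambda$ is an infinite power of $\omega$. Then
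$\eta+\lambda=\lambda$, and so $r_\lambda=\ell^\lambda r_\eta$, for all
$\eta<\lambda$. Put $\varepsilon=e^\lambda\alpha$ and
$b_i=\varepsilon+1+e^\lambda\beta_i$. We sort the points $x$ according to when
the non-increasing sequence $(r_\eta(x))_{\eta<\lambda}$ first falls to
$\varepsilon$ or below. Let $P=\{r_0\le\varepsilon\}$ and, for $\iota<\lambda$,
let
\[
P_\iota=\{r_{\iota+1}\le\varepsilon<r_\iota\},\qquad
C_\iota=\{\varepsilon<r_\iota\le b_{\bar\iota}\}.
\]
These sets are clopen in $\sigma_{\iota+2}\subseteq\sigma_\lambda$.

The set $P$ and the cells are pairwise disjoint, and by (H2) they lie in
$\{r_\lambda\le\alpha\}$. Conversely, suppose that $r_\lambda(x)\le\alpha$. By
(H3), $r_\eta(x)=e^\lambda r_\lambda(x)\le\varepsilon$ for all large
$\eta<\lambda$. Let $\eta$ be least with $r_\eta(x)\le\varepsilon$. If $\eta$
were a limit, (H3) would give $\eta'<\eta$ and $\kappa\le\eta$ such that
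\[
r_{\eta'}(x)=e^\kappa r_\eta(x)\le e^\kappa e^\lambda\alpha
=e^{\kappa+\lambda}\alpha=\varepsilon,
\]
contrary to minimality. So $\eta$ is zero or a successor, and $x$ lies in $P$
or in a cell. This proves (P1).

If $y\in C_\iota$, then $r_\iota(y)=\varepsilon+1+\nu$ for some
$\nu\le e^\lambda\beta_{\bar\iota}\le\varepsilon$. Hence
$r_{\iota+1}(y)=\ell\nu\le\varepsilon$, so $C_\iota\subseteq P_\iota$. By
Lemma~\ref{interval}, $r_\lambda(y)\le\beta_{\bar\iota}$, with equality when
$r_\iota(y)=b_{\bar\iota}$. This proves (P2).

For (P3), let $V$ be a $\sigma_\lambda^-$-neighborhood of $x$. For all large
$\iota<\lambda$, the set $V$ is a $\sigma_\iota$-neighborhood of $x$, and
$r_\iota(x)=e^\lambda(\alpha+1)$ by (H3). Choose such an $\iota$ with
$\bar\iota=i$. The ordinal $e^\lambda(\alpha+1)$ is an infinite power of
$\omega$ above $\varepsilon$, so it exceeds $b_i$. By (R2), $V$ contains a
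point $y$ with $r_\iota(y)=b_i$. Then $y\in C_\iota$ and
$r_\lambda(y)=\beta_i$. This proves the Splitting Lemma, and with it
Theorem~\ref{main}. \qed

\end{document}
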